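\documentclass{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\bR}{\mathbb R}
\newcommand{\Comm}{\mathcal Comm}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\defemph}[1]{\textbf{#1}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Localizing equivariant ring spectra with a telescope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hill and Hopkins that a Bousfield localization of $G$-spectra preserves commutative rings, or algebras over a linear isometries operad, when its acyclics are closed under the corresponding norms. The localization of an algebra is obtained by coning off its acyclic part countably many times. A retraction shows that each step is a local equivalence, with no cofibrancy assumption on the algebra. The argument uses neither transfinite induction nor a homotopy theory of algebras, and it applies to all compact Lie groups.
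\end{abstract}

\maketitle

\section{Localization and Multiplication}

An equivariant commutative ring has norms as well as products, and a Bousfield localization which ignores the norms can destroy the ring structure. Hill and Hopkins showed that nothing else can go wrong. For a $G$-universe $U$, let $\cL(U)$ be the linear isometries operad and let $\cO_{L(U)}$ be its indexing system.

\begin{theorem}[{\cite[Theorem 6.3]{HH}}]\label{thm:Main}
Let $L$ be a localization of $G$-spectra.
\begin{enumerate}
\item Suppose that the $L$-acyclics form an $\cO_{L(U)}$-symmetric monoidal subcategory. Then every $\cL(U)$-algebra $R$ admits a map of $\cL(U)$-algebras $R\to R_\infty$ whose underlying map is an $L$-localization.
\item Suppose that the $L$-acyclics form a genuine $G$-symmetric monoidal subcategory. Then the same holds for commutative ring spectra.
\end{enumerate}
\end{theorem}

The original proof examines the free algebra on an acyclic and then appeals to the method of \cite[VIII.2]{EKMM}, which runs the transfinite construction of \cite{Bousfield} in a model category of algebras. White and Guti\'errez--White instead work with algebras in the localized model category, and they also obtain a converse \cite{White, GW}. One can also show that norms preserve $L$-equivalences and then use the theory of normed $\infty$-categories \cite{BachHoy, NS, HJS}. To return from there to strict rings requires a comparison theorem, such as that of Lenz--Linskens--P\"utzst\"uck \cite{LLP}.

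We replace this machinery with two observations. First, the localization already exists on spectra, so there is no need to construct it again. If we repeatedly kill the whole fiber of $R\to LR$ by $L$-equivalences, then the resulting sequence is interleaved with a constant one, and its colimit is local (Proposition~\ref{prop:Telescope}). Second, the spectra that appear when we adjoin an acyclic to an \emph{arbitrary} algebra are retracts of extended powers with coefficients (Proposition~\ref{prop:Retract}). We therefore never need to know how the algebra was built. No cardinal bound, cofibrant algebra, model structure on algebras or rectification theorem appears, and we never compute the norm of a cofiber.

We do not know an earlier source for these two observations. The other ingredients are familiar. The cell induction in Proposition~\ref{prop:Cells} is that of \cite{HH}, with coefficients added. Attaching cones in the category of algebras goes back to \cite{EKMM}, and it is used in \cite[\S2]{HHInversion} to invert homotopy classes. Countably many steps suffice there too, but for a different reason: the acyclics are generated by compact objects.

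\subsection*{Conventions}
The group $G$ is finite until Section~\ref{sec:Lie}. A $G$-spectrum is an orthogonal spectrum with a $G$-action, and the weak equivalences are the genuine ones \cite[III.3, V.1]{MM}. Smash products, orbits and colimits are formed on the point-set level.

A localization is an exact functor $L$ on the homotopy category, with a natural map $\eta\colon X\to LX$ such that $L\eta=\eta L$ is invertible. We write $CX\to X$ for the fiber of $\eta$. The acyclics form a localizing subcategory. A map is an $L$-localization if its cofiber is acyclic and its target is local.

A $G$-spectrum is \defemph{positive cellular} if it has the form $S^{-1}\wedge Y$, where $Y$ is built in a sequence of stages from cells $G/K_+\wedge S^{-V}\wedge D^k_+$, with $V$ a representation of $G$. An $H$-set $T=\{1,\dots,n\}$, for $H\subset G$, is a homomorphism $H\to\Sigma_n$, and $\Gamma_T\subset G\times\Sigma_n$ denotes its graph. If $W$ is a spectrum with a $G\times\Sigma_n$-action, then $W_T$ is the $H$-spectrum obtained by restricting along $H\cong\Gamma_T$. We put $T\Box Z=(Z^{\wedge n})_T$. For positive cellular $Z$ this is the derived norm, so that $H/K\Box Z=N_K^Hi_K^\ast Z$.

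We use the following standard facts, none of which involves $L$ or algebras.
\begin{enumerate}
\item[(A)] An $h$-cofibration $X\to Y$ gives an exact triangle $X\to Y\to Y/X$. Homotopy groups commute with wedges and with sequential colimits along $h$-cofibrations \cite[III.3.5]{MM}. In particular, such a colimit of acyclics is acyclic.
\item[(B)] Every $G$-spectrum receives a weak equivalence from a positive cellular one: take a cellular approximation $Y$ and precompose with $S^{-1}\wedge S^1\wedge Y\to Y$ \cite[III.4]{MM}.
\item[(C)] The functor $G_+\wedge_H(-)$ preserves weak equivalences, and so does $(-)\wedge(T\Box Z)$ for $Z$ positive cellular \cite[Appendix B]{HHR}.
\item[(D)] A compact smooth manifold with a smooth action of a compact Lie group is an equivariant CW complex \cite{Illman}.
\end{enumerate}

\section{Localization as a Telescope}

We begin with a way to recognize a localization. Multiplications play no role in it.

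\begin{proposition}\label{prop:Telescope}
Let $R_0\to R_1\to\cdots$ be $h$-cofibrations with acyclic cofibers, and let $R_\infty$ be the colimit. If each composite $CR_k\to R_k\to R_{k+1}$ is zero in the homotopy category, then $R_0\to R_\infty$ is an $L$-localization.
\end{proposition}
\begin{proof}
Each $R_\infty/R_k$ is acyclic by (A). Hence the composite
\[
\lambda_k\colon R_k\to R_\infty\xrightarrow{\eta}LR_\infty
\]
is an $L$-localization, with fiber $CR_k$. It remains to show that $\eta$ is bijective on all homotopy groups $\pi_\ast^H$.

A class in the kernel of $\eta$ comes from some $R_k$, where it is killed by $\lambda_k$. It therefore comes from $CR_k$, and it dies in $R_{k+1}$. Thus $\eta$ is injective.

The map $R_0\to R_1$ vanishes on the fiber of $\lambda_0$, so it equals $g\lambda_0$ for some $g\colon LR_\infty\to R_1$. Then $\lambda_1g\lambda_0=\lambda_0$, and the universal property of $\lambda_0$ gives $\lambda_1g=1$. Thus $\eta$ has a section.
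\end{proof}

Theorem~\ref{thm:Main} is now reduced to killing a single map from an acyclic by an $L$-equivalence of algebras. This is where the norms enter.

\section{Norms and Acyclics}

Let $\cO$ be an operad in $G$-spaces with $\cO(0)=\ast$. As in \cite{BH}, an $H$-set $T$ of cardinality $n$ is \defemph{admissible} if $\Gamma_T$ fixes a point of $\cO(n)$. Restrictions of admissible sets to subgroups are admissible. For $\cL(U)$, admissibility means that $F(T,U)$ embeds $H$-equivariantly in $U$, which is the definition of $\cO_{L(U)}$. For the commutative operad $\Comm$, every $T$ is admissible.

\begin{definition}\label{def:Closed}
The acyclics are \defemph{closed under $\cO$-norms} if $G_+\wedge_H(T\Box Z)$ is acyclic for every acyclic positive cellular $G$-spectrum $Z$, every $H\subset G$, and every non-empty admissible $H$-set $T$.
\end{definition}

The hypotheses of Theorem~\ref{thm:Main} give this condition for $\cL(U)$ and for $\Comm$, respectively. Indeed, they say that $T\Box Z$ is an acyclic $H$-spectrum, and induction takes acyclics to acyclics.

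\begin{warning}
That induction preserves acyclics is automatic for localization at a $G$-spectrum \cite[Proposition 3.3]{Hill}. For other $L$ it is an implicit part of the hypothesis, used also in \cite{HH}, and it cannot be omitted. For $G=C_2$, the localizing subcategory generated by $S^0$ is closed under smash products, but the only local ring spectrum is zero. The ring $F(G_+,S^0)\simeq G_+$ is not acyclic, since $S^0$ alone does not generate $G$-spectra.
\end{warning}

Call a $G\times\Sigma_n$-CW complex \defemph{admissible} if each of its isotropy groups is the graph of an admissible set.

\begin{proposition}\label{prop:Cells}
Suppose that the acyclics are closed under $\cO$-norms. Let $Z$ be acyclic and positive cellular, let $n\geq1$, and let $E$ be an admissible $G\times\Sigma_n$-CW complex. Then
\[
E_+\wedge_{\Sigma_n}(W\wedge Z^{\wedge n})
\]
is acyclic for every spectrum $W$ with a $G\times\Sigma_n$-action.
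\end{proposition}
\begin{proof}
By (A) and induction over the skeleta, we may take $E=(G\times\Sigma_n)/\Gamma_T$ for an admissible $H$-set $T$. The spectrum in question is then the value at $W_T$ of the functor
\[
X\mapsto G_+\wedge_H\big(X\wedge(T\Box Z)\big)
\]
on $H$-spectra. This functor preserves wedges and mapping cones, and it preserves weak equivalences by (C). The $X$ which it sends to acyclics thus form a localizing subcategory. This subcategory contains every generator $H/K_+$, since the value there is $G_+\wedge_K(i_K^\ast T\Box Z)$.
\end{proof}

We will need very little from the operad.

\begin{definition}
The operad $\cO$ is \defemph{tame} if, for each $n\geq1$, there is an equivariant map from $\cO(n)$ to an admissible $G\times\Sigma_n$-CW complex.
\end{definition}

An $N_\infty$ operad with $\cO(0)=\ast$ is tame as soon as its spaces have equivariant CW homotopy type. For linear isometries there is a direct argument.

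\begin{proposition}\label{prop:Tame}
The operad $\cL(U)$ is tame.
\end{proposition}
\begin{proof}
Choose a finite dimensional subrepresentation $V\subset U$ containing a copy of each irreducible that occurs in $U$, and consider the restriction map
\[
\cL(U^n,U)\to\cL(V^n,U).
\]
The target is an increasing union of Stiefel manifolds, so it has equivariant CW homotopy type by (D). The group $\Sigma_n$ acts freely on it. Any subgroup with a fixed point is therefore a graph $\Gamma_T$, for an $H$-set $T$ such that $F(T,V)$ embeds $H$-equivariantly in $U$. Every irreducible $H$-summand of $F(T,U)$ occurs in $F(T,V)$, hence occurs infinitely often in $U$. So $T$ is admissible.
\end{proof}

\section{Killing an Acyclic}

Throughout this section, $\cO$ is either tame or $\Comm$, the acyclics are closed under $\cO$-norms, and $R$ is any $\cO$-algebra. The free algebra functor
\[
PX=\bigvee_{n\geq0}\cO(n)_+\wedge_{\Sigma_n}X^{\wedge n}
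\]
commutes with reflexive coequalizers, sequential colimits and geometric realization, because smash powers do. All three may therefore be formed for algebras on the underlying spectra.

\subsection{Adjoining an acyclic}
Let $R[X]$ be the coproduct of $R$ and $PX$ in algebras. We recall its description by the enveloping operad (see \cite{BM}). Put
\[
P_n(Y)=\bigvee_{m\geq0}\cO(m+n)_+\wedge_{\Sigma_m}Y^{\wedge m},
\quad\text{so that}\quad
P(Y\vee X)=\bigvee_{n\geq0}P_n(Y)\wedge_{\Sigma_n}X^{\wedge n}.
\]
Since $R$ is the reflexive coequalizer of $PPR\rightrightarrows PR$, the algebra $R[X]$ is the reflexive coequalizer of $P(PR\vee X)\rightrightarrows P(R\vee X)$. Hence, naturally in $X$,
\begin{equation}\label{eq:Weights}
R[X]\cong\bigvee_{n\geq0}R(n)\wedge_{\Sigma_n}X^{\wedge n},
\qquad
R(n)=\operatorname{coeq}\big(P_n(PR)\rightrightarrows P_n(R)\big).
\end{equation}
One of the last two maps is induced by the action $PR\to R$. The other is induced by the operad composition $(a;b_1,\dots,b_m)\mapsto a(b_1,\dots,b_m,1,\dots,1)$. The summand with $n=0$ is $R$.

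A strict coequalizer like $R(n)$ need not have any homotopical meaning. The one thing we can say about it turns out to be enough.

\begin{proposition}\label{prop:Retract}
For any equivariant map $\cO(n)\to E$, the projection $E_+\wedge R(n)\to R(n)$ has a $G\times\Sigma_n$-equivariant section.
\end{proposition}
\begin{proof}
It suffices to treat $E=\cO(n)$. Forget the first $m$ inputs of an operation by composing with the point $\ast\in\cO(0)$:
\[
\rho\colon\cO(m+n)\to\cO(n),\qquad\rho(a)=a(\ast,\dots,\ast,1,\dots,1).
\]
This map is $G\times\Sigma_n$-equivariant and $\Sigma_m$-invariant. So $a\mapsto(\rho(a),a)$ defines a section
\[
P_n(Y)\to\cO(n)_+\wedge P_n(Y)
\]
of the projection. It is natural in $Y$, and so it commutes with the first of the two maps defining $R(n)$. Since $\cO(0)$ is a point, $b_i(\ast,\dots,\ast)=\ast$, and therefore
\[
\rho\big(a(b_1,\dots,b_m,1,\dots,1)\big)=\rho(a).
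\]
Thus the section also commutes with the second map, and it passes to the coequalizer.
\end{proof}

\begin{proposition}\label{prop:Adjoin}
If $Z$ is acyclic and positive cellular, then $R(n)\wedge_{\Sigma_n}Z^{\wedge n}$ is acyclic for all $n\geq1$.
\end{proposition}
\begin{proof}
If $\cO$ is tame, then Proposition~\ref{prop:Retract} makes this spectrum a retract of
\[
E_+\wedge_{\Sigma_n}(R(n)\wedge Z^{\wedge n})
\]
for an admissible $E$, and Proposition~\ref{prop:Cells} applies.

If $\cO=\Comm$, let $E=E_G\Sigma_n$. This is the $G\times\Sigma_n$-CW complex whose fixed points are contractible for graph subgroups and empty for all others. By Proposition~\ref{prop:Cells}, it is enough to show that the projection
\begin{equation}\label{eq:Orbits}
E_+\wedge_{\Sigma_n}(R(n)\wedge Z^{\wedge n})\to R(n)\wedge_{\Sigma_n}Z^{\wedge n}
\end{equation}
is a weak equivalence. Since $Z=S^{-1}\wedge Y$, we can write $R(n)\wedge Z^{\wedge n}=S^{-\bR^n}\wedge W$, with $\Sigma_n$ permuting the coordinates of $\bR^n$. The value of this spectrum on a $G$-representation $V$ is a point if $\dim V<n$. If $\dim V=n+k$, it is
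\[
M_+\wedge_{O(k)}W(\bR^k),\qquad M=\cL(\bR^n\oplus\bR^k,V).
\]
Here $M$ is a compact smooth $G\times\Sigma_n\times O(k)$-manifold on which $\Sigma_n\times O(k)$ acts freely. Each of its isotropy groups therefore projects to a graph subgroup of $G\times\Sigma_n$. So $E\times M\to M$ is an equivalence on all fixed points, and by (D) it is an equivariant homotopy equivalence. Smashing with $W(\bR^k)$ and dividing by $\Sigma_n\times O(k)$ shows that \eqref{eq:Orbits} is a $G$-homotopy equivalence at every level $V$.
\end{proof}

\begin{remark}
The commutative case is the usual positivity argument, as in \cite[Lemma 15.5]{MMSS} and \cite[Appendix B]{HHR}. Factoring $S^{-1}$ out of $Z$ removes the induction over the cells of $Z$ that normally accompanies it.
\end{remark}

\subsection{Attaching the cone}
A cone on $Z$ is the realization of a simplicial spectrum made of wedges of copies of $Z$. This lets us pass from coproducts to cones.

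\begin{proposition}\label{prop:Cone}
Let $f\colon Z\to R$ be a map of $G$-spectra, with $Z$ acyclic and positive cellular. There is a map of algebras $j\colon R\to R'$ which is an $h$-cofibration with acyclic cofiber, and such that $jf$ is null-homotopic.
\end{proposition}
\begin{proof}
Base the simplicial set $\Delta^1$ at the vertex $0$, and include $Z$ in $Z\wedge\Delta^1$ at the vertex $1$. Form the simplicial algebra
\[
B_\bullet=R\amalg_{PZ}P(Z\wedge\Delta^1_\bullet),
\]
and let $j$ be the map $R=B_0\to|B_\bullet|=R'$. The realization of $Z\wedge\Delta^1_\bullet\to B_\bullet$ is a null-homotopy of $jf$.

There are $q$ non-constant $q$-simplices in $\Delta^1$, so $B_q=R[Z^{\vee q}]$. The degeneracies $B_{q-1}\to B_q$ are induced by the $q$ order-preserving inclusions $Z^{\vee(q-1)}\to Z^{\vee q}$. Expanding the smash powers in \eqref{eq:Weights} splits $B_q$ as a wedge indexed by the multidegrees $(n_1,\dots,n_q)$ in the $q$ copies of $Z$. Each degeneracy is an inclusion of summands which inserts a zero in the multidegree.

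Let $N_q$ be the wedge of the summands with all $n_i>0$. Then $B_q$ is the wedge of $N_q$ and its degenerate part, which consists of one copy of $N_p$ for each surjection $[q]\to[p]$ with $p<q$. So the $q$-skeleton of $R'$ is obtained from the $(q-1)$-skeleton by attaching $N_q\wedge\Delta^q_+$ along $N_q\wedge\partial\Delta^q_+$. For $q\geq1$, the spectrum $N_q$ is a summand of $R[Z^{\vee q}]/R$, which is acyclic by Proposition~\ref{prop:Adjoin}. The result follows from (A).
\end{proof}

\subsection{The localization}
We can now iterate.

\begin{theorem}\label{thm:General}
Let $\cO$ be tame or $\Comm$, and suppose that the acyclics are closed under $\cO$-norms. Then every $\cO$-algebra $R$ admits a map of $\cO$-algebras $R\to R_\infty$ which is an $L$-localization.
\end{theorem}
\begin{proof}
Let $R_0=R$. Given $R_k$, choose a cofibrant approximation $X\to R_k$, and represent $\eta\colon X\to LX$ by a map to a fibrant spectrum. Applying (B) to the homotopy fiber gives an acyclic positive cellular $Z$ and a map $Z\to X\to R_k$ representing $CR_k\to R_k$. Let $R_k\to R_{k+1}$ be the map of algebras that Proposition~\ref{prop:Cone} provides. The colimit $R_\infty$ is an algebra, and $R\to R_\infty$ is an $L$-localization by Proposition~\ref{prop:Telescope}.
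\end{proof}

Taking $\cO=\cL(U)$, which is tame by Proposition~\ref{prop:Tame}, gives the first part of Theorem~\ref{thm:Main}. Taking $\cO=\Comm$ gives the second.

\begin{remark}
If $L$ and $\eta$ are given on the point-set level, then the maps $Z\to R_k$ can be chosen functorially, and $R\to R_\infty$ is natural in $R$. The functor $R\mapsto R_\infty$ preserves weak equivalences, and both maps $R_\infty\to(R_\infty)_\infty$ are weak equivalences, being $L$-equivalences of local spectra. It thus induces a localization of the homotopy category of algebras onto those whose underlying spectrum is local.
\end{remark}

\section{Compact Lie Groups}\label{sec:Lie}

Hill and Hopkins also state their theorem for compact Lie groups \cite[Theorem 8.3]{HH}. Subgroups are now closed, and the $H$-sets $T$ are still finite.

\begin{theorem}
Theorems~\ref{thm:Main} and~\ref{thm:General} hold for any compact Lie group $G$.
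\end{theorem}
\begin{proof}
The sources for (A), (B) and (D) work in this generality. Finiteness of $G$ was used only in (C) and in Proposition~\ref{prop:Tame}, so we check these.

Induction from a closed subgroup preserves weak equivalences \cite[\S3.2]{Schwede}. For the rest of (C), filter $T\Box Z$ by the sum of the stages at which the cells in its $n$ factors are attached. This is a filtration by $H$-equivariant $h$-cofibrations. Each quotient is a wedge, over $H$-orbits of $n$-tuples of cells, of spectra
\[
H_+\wedge_J\big(S^{-V}\wedge M_+\wedge S^{V'}\big).
\]
Here $J$ is the stabilizer of the tuple, $V$ and $V'$ are representations of $J$, and $M$ is a product of orbits of $G$, hence a compact smooth $J$-manifold. Smashing with $S^{-V}$ or with a based $J$-CW complex preserves weak equivalences of $J$-spectra \cite[III.7.3]{MM}. Since induction does as well, so does smashing with each quotient. By (A), so does smashing with $T\Box Z$.

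For tameness, write $U$ as an orthogonal sum of non-zero finite dimensional representations $U_k$, and let $\hat U$ be its Hilbert completion. The formula
\[
f\mapsto\big(2^{-k}(\dim U_k)^{-1/2}\,f|_{U_k^n}\big)_{k\geq1}
\]
defines a continuous equivariant injection of $\cL(U^n,U)$ into the Hilbert sum of the representations $\operatorname{Hom}(U_k^n,\hat U)$. Its image lies in the set $\Omega$ of vectors whose isotropy group is the graph of an admissible set. These graphs are closed under subconjugacy, so $\Omega$ is open by the slice theorem \cite[II.5]{Bredon}. An invariant open subset of a Hilbert representation of a compact Lie group is an equivariant absolute neighborhood retract, and so it has the equivariant homotopy type of a CW complex \cite{Murayama, AE}. This complex maps to $\Omega$, so it is admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE}
S.~Antonyan and E.~Elfving, \emph{The equivariant homotopy type of $G$-ANR's for compact group actions}, Manuscripta Math. \textbf{124} (2007), 275--297.

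\bibitem{BachHoy}
T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem{BM}
C.~Berger and I.~Moerdijk, \emph{On the derived category of an algebra over an operad}, Georgian Math. J. \textbf{16} (2009), 13--28.

\bibitem{BH}
A.~J. Blumberg and M.~A. Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. \textbf{285} (2015), 658--708.

\bibitem{Bousfield}
A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem{Bredon}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{EKMM}
A.~D. Elmendorf, I.~Kriz, M.~A. Mandell, and J.~P. May, \emph{Rings, modules, and algebras in stable homotopy theory}, Math. Surveys Monogr. 47, Amer. Math. Soc., 1997.

\bibitem{GW}
J.~J. Guti\'errez and D.~White, \emph{Encoding equivariant commutativity via operads}, Algebr. Geom. Topol. \textbf{18} (2018), 2919--2962.

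\bibitem{Hill}
M.~A. Hill, \emph{Equivariant chromatic localizations and commutativity}, arXiv:1708.03017.

\bibitem{HHInversion}
M.~A. Hill and M.~J. Hopkins, \emph{Equivariant multiplicative closure}, Contemp. Math. \textbf{620} (2014), 183--199.

\bibitem{HH}
M.~A. Hill and M.~J. Hopkins, \emph{Equivariant symmetric monoidal structures}, arXiv:1610.03114.

\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. (2) \textbf{184} (2016), 1--262.

\bibitem{HJS}
K.~Hilman, B.~Juran, and N.~Stewart, \emph{Normed idempotence of spectra and distributivity in equivariant higher algebra}, arXiv:2610.22074.

\bibitem{Illman}
S.~Illman, \emph{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann. \textbf{262} (1983), 487--501.

\bibitem{LLP}
T.~Lenz, S.~Linskens, and P.~P\"utzst\"uck, \emph{Norms in equivariant homotopy theory}, arXiv:2503.02839.

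\bibitem{MM}
M.~A. Mandell and J.~P. May, \emph{Equivariant orthogonal spectra and $S$-modules}, Mem. Amer. Math. Soc. \textbf{159} (2002), no.~755.

\bibitem{MMSS}
M.~A. Mandell, J.~P. May, S.~Schwede, and B.~Shipley, \emph{Model categories of diagram spectra}, Proc. London Math. Soc. (3) \textbf{82} (2001), 441--512.

\bibitem{Murayama}
M.~Murayama, \emph{On $G$-ANR's and their $G$-homotopy types}, Osaka J. Math. \textbf{20} (1983), 479--512.

\bibitem{NS}
D.~Nardin and J.~Shah, \emph{Parametrized and equivariant higher algebra}, arXiv:2203.00072.

\bibitem{Schwede}
S.~Schwede, \emph{Global homotopy theory}, New Math. Monogr. 34, Cambridge Univ. Press, 2018.

\bibitem{White}
D.~White, \emph{Monoidal Bousfield localizations and algebras over operads}, arXiv:1404.5197.

\end{thebibliography}

\end{document}
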